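\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\UP}{\mathbf{UP}}
\newcommand{\coUP}{\mathbf{coUP}}
\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\BQP}{\mathbf{BQP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\PromP}{\mathbf{PromiseP}}
\newcommand{\PromBQP}{\mathbf{PromiseBQP}}
\newcommand{\SampBPP}{\mathbf{SampBPP}}
\newcommand{\SampBQP}{\mathbf{SampBQP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cval}{\mathrm{cval}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\code}[1]{\mathrm{code}(#1)}
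\def\qed{\quad$\Box$\bigbreak}

\begin{document}
\title{\Large\bf Limitations on Quantum Computation\\
in a World with Public-Key Cryptography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
{\em
We use oracles that store samples of their own quantum circuits to make
quantum computation classically simulable without harming post-quantum
cryptography. We prove the following.
\begin{itemize}
\item Every oracle $A$ extends to an oracle relative to which
  $\PromP=\PromBQP$, $\SampBPP=\SampBQP$ and the polynomial-time hierarchy
  is infinite. Every scheme that is secure relative to $A$ against quantum
  circuits with quantum advice remains secure.
\item In particular, one relativized world has these collapses, an infinite
  hierarchy and exponentially secure trapdoor permutations. This
  strengthens oracle theorems of Fortnow and Rogers, of Aaronson and Chen,
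  and of Cakan, Khurana and Tomer.
\item Another world has the same collapses, trapdoor permutations and
  $\UP\cap\coUP=\PSPACE$.
\end{itemize}
}

\section{Introduction}

Does cryptography force quantum computers to be stronger than classical
ones? Simon~\cite{Simon} raised this question for one-way functions. Fortnow
and Rogers~\cite{FR} answered with an oracle relative to which
$\P=\BQP\neq\UP\cap\coUP$. A second oracle of theirs makes $\P=\BQP$ and the
polynomial-time hierarchy infinite. Their one-way functions are hard only in
the worst case, and they asked whether $\BPP=\BQP$ can coexist with
cryptographic one-way functions.

Later work has gone in two directions. The first strengthens the collapse
from languages to sampling problems. Aaronson and Chen~\cite{AC} gave an
oracle where $\SampBPP=\SampBQP$ and the hierarchy is infinite. Chen, Morimae
and Yamakawa~\cite{CMY} gave one where $\SampBPP=\SampBQP$ and
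$\UP\cap\coUP$ is hard on average, but cryptographic one-way functions do not
exist there.

The second direction strengthens the cryptography. Turturean~\cite{Tur}
recently proved the Aaronson--Ambainis conjecture. Cakan, Khurana and
Tomer~\cite{CKT}, building on Blanc, Docter, Strassle and Tan~\cite{BDST},
proved a stronger simulation theorem and deduced that $\PromP=\PromBQP$
relative to a random oracle joined with a $\PSPACE$-complete set. This
settles the question of Fortnow and Rogers as posed. However, quantum
computers keep a superpolynomial advantage in that world, on the search
problem of Yamakawa and Zhandry~\cite{YZ} and hence for sampling. Moreover,
\cite{CKT} shows that a random oracle cannot supply public-key encryption.

We know of no earlier world with $\SampBPP=\SampBQP$ and cryptographic
one-way functions, and of none with $\P=\BQP$ and public-key cryptography.
We give a single world with all of these properties and an infinite
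hierarchy (Theorem~\ref{mainthm}). It has trapdoor permutations that are
exponentially secure even against quantum advice. The reason is a general
theorem: \emph{every} oracle can be extended to obtain the collapses and an
infinite hierarchy, at only a polynomial cost to its post-quantum security
(Theorem~\ref{phthm}). We do not use the Aaronson--Ambainis conjecture. The
closest cryptographic result is that of Tomer and Zhandry~\cite{TZ}, who rule
out fully black-box constructions of constant-round proofs of quantumness
from one-way permutations and obfuscation. A collapse of classes must in
addition handle the quantum algorithms that query the added oracle.

Our construction has two stages. In the first we add an oracle that stores
samples from every quantum circuit, including circuits that query the new
oracle at shorter lengths. Coding of this kind goes back to Baker, Gill and
Solovay~\cite{BGS}. The difficulty is to show that the new oracle breaks
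nothing. We simulate it perfectly with the compressed oracles of
Zhandry~\cite{Zhandry}. Such simulations are known when the entries are
independent and efficiently samplable (see~\cite{CMSZ} and
\cite[Theorem~4]{BMNY}). Our entries depend on one another to unbounded
depth, and we show that the simulation can be nested at polynomial total
cost. To handle advice we use a moment argument in the spirit of Chung, Guo,
Liu and Qian~\cite{CGLQ} and Liu~\cite{Liu}; see also Hhan, Jo and
Liu~\cite{HJL}.

In the second stage we add a set whose bits a machine can read only by
guessing a password. Hiding information this way and learning the heavy
queries are ideas of Aaronson and Chen~\cite{AC}. Our Lemma~\ref{patchlem}
is a relative of Wee's approximation lemma~\cite{Wee} and of the patching
lemma of~\cite{CMY}. Our version is deterministic, needs no $\PSPACE$
oracle, and holds for all hidden sets at once. This last feature lets us
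improve $\P=\BQP\neq\UP\cap\coUP$ to a world with trapdoor permutations where
$\P=\BQP$ and $\UP\cap\coUP=\PSPACE$.

\section{Definitions}

\subsection{Preliminaries}

Oracles are sets of binary strings, identified with their characteristic
functions. The join of $A$ and $A'$ is
$A\oplus A'=\{0u:u\in A\}\cup\{1u:u\in A'\}$. Logarithms are to base two.
Space bounds apply to the query tape. ``Almost every'' means with
probability one. We use the Borel--Cantelli lemma throughout: if the
probabilities of bad events indexed by $s$ have a finite sum, then almost
surely none of them occurs for large $s$.

\subsection{Quantum Computation}

Our circuits use the \emph{basic gates} Hadamard, $\mathsf{T}$,
$\mathsf{T}^\dagger$ and CNOT, and oracle gates
$\ket{u,c}\mapsto\ket{u,c\oplus O(u)}$. An ancilla is \emph{clean} if it
starts and ends in the state $\ket0$. Using clean ancillas, the basic gates
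exactly implement the Toffoli gate and their own controlled versions. They
therefore exactly implement, in polynomial size, every bijection that is
computable and invertible in polynomial time~\cite{Bennett}.

The \emph{width} of a gate is the number of qubits it acts on. The
\emph{size} of a circuit is its number of qubits plus the sum of the widths
of its gates. We fix a natural prefix-free encoding $\code{D}$ that has
length $O(s\log s)$ for circuits $D$ of size $s$. For large $s$ there are
at most $2^{s^2}$ circuits of size at most $s$, and this remains true with
the additional kinds of gates introduced below. The \emph{output} of a
circuit is obtained by running it on $\ket{0\cdots0}$ and measuring all
qubits. It \emph{accepts} if the first output bit is 1.

The class $\SampBQP$ consists of the families of distributions
$\{\mathcal{D}_x\}$ that a quantum machine, given $x$ and $1^k$, can sample
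in polynomial time to within total variation distance $1/k$. The class
$\SampBPP$ is its classical counterpart.

\begin{definition}
\label{deqdef}
An oracle $O$ is \emph{dequantized} if there are two classical
polynomial-time machines with oracle $O$ that behave as follows on input
$1^k$ and a circuit $D$ with gates for $O$.
\begin{enumerate}
\item The first is deterministic and estimates the acceptance probability of
  $D$ to within $1/k$.
\item The second is probabilistic and samples the output of $D$ to within
  total variation distance $1/k$.
\end{enumerate}
\end{definition}

Relative to such an oracle $\PromP=\PromBQP$, so $\P=\BPP=\BQP$, and also
$\SampBPP=\SampBQP$. Verifiable search collapses too. Suppose a quantum
machine finds, with probability $2/3$, a solution that can be checked in
polynomial time. By item~2, a classical machine with some polynomial number
$\ell$ of coins does so with probability $1/2$. Using item~1 we fix the coins
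one at a time, losing at most $1/(4\ell)$ in success probability for each.
This finds a solution deterministically.

Consider a quantum computation that makes at most $s$ queries and is run
with oracle $O$. The \emph{query weight} $w_O(u)$ is the sum, over its
queries, of the probability that measuring the address would give $u$. Thus
$\sum_u w_O(u)\le s$. We need the hybrid argument of Bennett, Bernstein,
Brassard and Vazirani~\cite{BBBV}.

\begin{theorem}[BBBV]
\label{bbbvthm}
If $O$ and $O'$ agree outside a set $F$, then the probability of any outcome
event of the computation differs between $O$ and $O'$ by at most
$2\sqrt{s\sum_{u\in F}w_O(u)}$.
\end{theorem}

\subsection{Security Games}

A \emph{game} $\Gamma$ is given by a challenger. The challenger has a private
Hilbert space with an initial state $\ket\gamma$, a unitary acting on that
space together with a fixed number of message qubits, and a projector $\Pi$
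on the private space. An \emph{adversary} is a circuit that may also call
this unitary, as a gate, on message qubits of its choice. It \emph{wins} if
the measurement $\Pi$ accepts at the end. We place no computational limit on
the challenger, so this covers the usual interactive definitions of
security.

Let $\val^O(\Gamma,s)$ be the largest winning probability of an adversary of
size at most $s$ with oracle $O$, when its qubits may start in any state.
This state is its \emph{quantum advice}. Let $\cval^O(\Gamma,s)$ be the same
maximum when the qubits start in $\ket{0\cdots0}$. In both cases the
adversary is nonuniform and may depend on $O$.

\begin{definition}
\label{consdef}
Fix a sequence of games $\Gamma_1,\Gamma_2,\ldots$. An oracle $C$ is
\emph{conservative} over $A$ if $A\in\P^C$ and there is a polynomial $p$ such
that for all large $s$ and all $i\le 2^s$,
\[\val^C(\Gamma_i,s)\le(1+1/s)\,\val^A(\Gamma_i,p(s)).\]
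\end{definition}

The sequence may depend on $A$, but it is fixed before $C$ is built. It can
list the games of all challengers that are machines with oracle $A$, at all
security parameters $n$. Suppose that relative to $A$ polynomial-size
adversaries win such a game with probability at most $\alpha$ plus a
negligible amount, where typically $\alpha$ is $0$ or $1/2$. Since $\val$ is
monotone in $s$, we may take $s$ to be any large polynomial in $n$, and we
get the same statement relative to $C$.

Conservativeness is transitive, as one sees by applying the definition at
$3s$ and using $(1+1/3s)^2\le1+1/s$. Also, if $C$ is conservative over $A$,
then so is every $C'\in\P^C$ with $A\in\P^{C'}$.

\subsection{Trapdoor Permutations}

A \emph{trapdoor permutation family} has, for each $n$, a map $g$ from
trapdoors $d\in\{0,1\}^n$ to keys $e\in\{0,1\}^n$, and a permutation $f_e$ of
$\{0,1\}^n$ for each key. The values $g(d)$, $f_e(x)$ and $f_{g(d)}^{-1}(y)$
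must be computable in polynomial time from $d$, $(e,x)$ and $(d,y)$
respectively.

In the inversion game $\Gamma_n$ the challenger picks $d$ and $x$ uniformly
and sends $e=g(d)$ and $y=f_e(x)$. It then records one reply, and accepts if
the reply is $x$. The family is \emph{exponentially secure} relative to $O$
if there is a $\delta>0$ such that
$\val^O(\Gamma_n,2^{\delta n})\le2^{-\delta n}$ for all large $n$.

\section{Sampling Oracles}
\label{sampsec}

We begin by obtaining the collapses, leaving the hierarchy for later.

\begin{theorem}
\label{sampthm}
For every oracle $A$ and every sequence of games there is a dequantized
oracle $W$ that is conservative over $A$.
\end{theorem}

We choose $W$ at random. It stores a function $B$ that maps each string $q$
whose length is a power of two to a string of the same length. If $|q|=2^j$
we say that $q$ has \emph{level} $j$. A \emph{$B$-circuit} may use basic
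gates, $A$-gates, and the \emph{$B_i$-gates}
$\ket{q,v}\mapsto\ket{q,v\oplus B(q)}$ with $|q|=|v|=2^i$.

If $q$ begins with the code of a $B$-circuit of size at most $|q|/4$, let
$D_q$ be that circuit. Otherwise let $D_q$ have no gates. In either case add
idle qubits so that $D_q$ acts on $|q|$ qubits. The circuit $D_q$ uses only
levels below that of $q$, so we can define $B$ one level at a time:
\begin{quote}
$B(q)$ is the output of one run of $D_q$. Given the lower levels, the runs
for different $q$ of the same level are independent.
\end{quote}
Let
\[W=A\oplus\{qz:\ |q|=2^j,\ |z|=j,\ \mbox{bit number $z$ of $B(q)$ is }1\}.\]
A $W$-gate can be implemented with clean ancillas by two $A$-gates, at most
two $B_j$-gates and a tree of controlled swaps that selects bit $z$. So every
$W$-circuit of size $s$ translates into a $B$-circuit of size $O(s)$. It
suffices to prove both claims of the theorem for $B$-circuits.

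To analyze $B$ we hold it in a quantum register. Fix $J$. A \emph{table} $b$
gives a value $b(q)\in\{0,1\}^{|q|}$ to each $q$ of level at most $J$. Its
\emph{weight} is the number of $q$ for which $b(q)$ is not all zeros. Let
$\T$ be the space with a register of $|q|$ qubits, the \emph{cell} of $q$,
for each such $q$. The tables form the standard basis of $\T$, and $\ket{0}$
is the table of weight zero.

For a $B$-circuit $D$ that uses only levels up to $J$, write $D^b$ for its
unitary when $b$ takes the place of $B$, and put
$\widehat D=\sum_bD^b\otimes\ket b\bra b$. The \emph{cell swap} $S_j$ acts on
an address $q$ of level $j$, a register of $2^j$ qubits and $\T$. It
exchanges the contents of that register with the cell of $q$. A cell swap
changes the weight by at most one. We count its width as $2^{j+1}$.

The next lemma carries most of the proof of Theorem~\ref{sampthm}.

\begin{lemma}
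\label{simlem}
There is a polynomial $t$, and for each $J$ a unitary $V$ on $\T$, with the
following properties.
\begin{enumerate}
\item $|\bra bV\ket0|^2$ is the probability that $B$ agrees with the table
  $b$.
\item Let $D$ be a $B$-circuit of size at most $s$ that uses only levels up
  to $J$ and may call a challenger. Then $V^\dagger\widehat DV$ is
  implemented exactly, with clean ancillas, by a circuit of size at most
  $t(s)$ (not counting $\T$). It consists of basic gates, $A$-gates, calls
  to the challenger and cell swaps, and only the cell swaps touch $\T$.
\end{enumerate}
\end{lemma}

Proof of Theorem~\ref{sampthm}. We first show that $W$ is almost surely
dequantized. Let $s$ be large and let $D$ be a $B$-circuit of size at most
$s$. Let $m$ be the least power of two with $m\ge|\code D|+8s$, and consider
the strings $q=\code Dr$ of length $m$. Given the lower levels, their values
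$B(q)$ are at least $2^{8s}$ independent samples of the output of $D$, padded
with zeros. Hoeffding's inequality gives two bounds.
\begin{itemize}
\item Except with probability $2\exp(-2s^3)$, the fraction of the first
  $s^5$ samples that accept is within $1/s$ of the acceptance probability of
  $D$.
\item Except with probability $2^{s+1}\exp(-2^{4s+1})$, each of the at most
  $2^s$ possible outputs has frequency, among all the samples, within
  $2^{-2s}$ of its probability.
\end{itemize}
These bounds are still summable after multiplication by $2^{s^2}$. So almost
surely both conclusions hold for all large $s$ and all $D$. Given $D$ and
$1^k$, take $s$ large and at least $k$ and the size of $D$. The deterministic
machine averages the first $s^5$ samples. The probabilistic machine reads the
sample at a random $r$, which has total variation error at most $2^{-s}$.

Now we show that $W$ is almost surely conservative. Fix $s$, a game $\Gamma$
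and an adversary $D$ that is a $B$-circuit of size at most $s$. Let
$J=\lfloor\log s\rfloor$. For each table $b$ define an operator on the qubits
of $D$ by
\[M_b=\bra\gamma(D^b)^\dagger\,\Pi\,D^b\ket\gamma.\]
It is positive semidefinite and has dimension at most $2^s$. The winning
probability of $D^b$ with the best advice is $\|M_b\|$. Put
\[\widetilde D=V^\dagger\widehat DV,\qquad
\widetilde M=V^\dagger\Big(\sum_bM_b\otimes\ket b\bra b\Big)V
=\bra\gamma\widetilde D^\dagger\,\Pi\,\widetilde D\ket\gamma.\]
By Lemma~\ref{simlem}, $\widetilde M$ changes the weight by at most $2t(s)$.
Let $k=2s^3$ and $L=2kt(s)$, and let $P$ project onto the tables of weight at
most $L$.

We claim that there is a polynomial $p$, independent of $\Gamma$ and $D$,
such that
\begin{equation}
\label{normeq}
\|P\widetilde MP\|\le\val^A(\Gamma,p(s)).
\end{equation}
The left side is the winning probability of $\widetilde D$ started in some
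state $\varphi$ in the range of $P$. During that run the weight never exceeds
$L+t(s)$. So we can store the table as a sorted list of its nonzero cells,
with room for $L+t(s)$ entries of $O(s)$ bits each. On this representation,
let a cell swap act as the identity if the list is malformed or would
overflow. It is then a polynomial-time involution, and so has an exact
circuit of polynomial size. This turns $\widetilde D$ into an adversary of
polynomial size whose only oracle is $A$ and whose advice is the encoding of
$\varphi$. The claim follows.

Write $v$ for the right side of (\ref{normeq}), and let $z$ range over the
basis states of the qubits of $D$. Starting from $\ket{z,0}$, the first $k$
applications of $\widetilde M$ stay in the range of $P$. By item~1 of
Lemma~\ref{simlem},
\[\E\,\|M_B\|^k\le\E\,\Tr\,M_B^k
=\sum_z\bra{z,0}\widetilde M^k\ket{z,0}
=\sum_z\bra{z,0}(P\widetilde MP)^k\ket{z,0}\le2^sv^k.\]
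If $v=0$ then $M_B=0$ almost surely. Otherwise Markov's inequality and
$(1+1/s)^s\ge2$ give
\[\Pr\big[\,\|M_B\|>(1+1/s)v\,\big]\le2^{s-2s^2}.\]
Summing over the first $2^s$ games and the $2^{s^2}$ adversaries for each
leaves $2^{2s-s^2}$, which is summable. \qed

Proof of Lemma~\ref{simlem}. We need a universal circuit that makes few long
queries. Let $m=2^j$. We construct a $B$-circuit $U_j$ of size polynomial in
$m$ with clean ancillas. Given an address $q$ of level $j$ and a register $Y$
of $m$ qubits, it applies $D_q$ to $Y$, whatever the table may be. It
contains at most $m/2^{i+1}$ $B_i$-gates if $2^i\le m/4$, and none otherwise.

The circuit has slots numbered $1,\ldots,m/4$ (none if $m<4$). Slot $a$ can
stay idle or perform one gate on any qubits of $Y$. That gate may be a basic
gate, an $A$-gate, or a $B_i$-gate, where $2^i$ is the largest power of two
dividing $a$. Go through the gates of $D_q$ in order, and give each one the
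next slot that can perform it. Among any $2^{i+1}$ consecutive slots, one can
perform a $B_i$-gate. So each gate advances us by at most its width, and
$m/4$ slots suffice.

The circuit $U_j$ computes this schedule from $q$, runs the slots under its
control, and erases it. A slot needs only two $B_i$-gates. It moves the
address to a fixed place, computes $B$ into ancillas, adds the result to the
target if the schedule says so, and undoes the first two steps. At most
$m/2^{i+2}$ slots belong to level $i$, which gives the stated count.

Next we define $V$. Let $V_q$ be $\widehat{D_q}$ run on the cell of $q$. It
is block diagonal in the standard basis of the cells of lower level, and it
touches no other cells. Hence the $V_q$ of one level commute. Let $V_{\le j}$
apply all $V_q$ of levels $0,1,\ldots,j$ in that order, let $V_{\le-1}$ be
the identity, and let $V=V_{\le J}$. By induction on the level,
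\[\bra bV\ket0=\prod_q\bra{b(q)}D_q^b\ket{0\cdots0},\]
which proves item~1.

Let $Q_j$ be the $B_j$-gate that reads its answers from $\T$, and put
$\widetilde Q_j=V_{\le j}^\dagger Q_jV_{\le j}$. Suppose that $k\ge j$ and
that the address and answer qubits of $Q_j$ lie outside the cells of level at
most $k$. Then $Q_j$ commutes with each $V_q$ of level $j+1,\ldots,k$,
because both are block diagonal on the only cells they share. So
$V_{\le k}^\dagger Q_jV_{\le k}=\widetilde Q_j$. This gives the following
rule.
\begin{quote}
$(*)$ If a $B$-circuit $E$ uses only levels up to $k$, and its qubits lie
outside the cells of those levels, then
$V_{\le k}^\dagger\widehat EV_{\le k}$ is the circuit $\widetilde E$ obtained
by replacing each $B_i$-gate with $\widetilde Q_i$.
\end{quote}

It remains to implement $\widetilde Q_j$. Write
$Q_j=\sum_q\ket q\bra q\otimes X_q$, where $X_q$ adds the cell of $q$ to the
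answer register. Every $V_{q'}$ with $q'\ne q$ of level $j$ commutes with
$X_q$ and $V_q$. Also $V_{\le j-1}$ commutes with $X_q$. Therefore
\[V_{\le j}^\dagger X_qV_{\le j}
=(V_{\le j-1}^\dagger V_qV_{\le j-1})^\dagger\,X_q\,
(V_{\le j-1}^\dagger V_qV_{\le j-1})
=\widetilde D_q^\dagger X_q\widetilde D_q.\]
The last step is $(*)$, with $\widetilde D_q$ running on the cell of $q$. We
may instead swap that cell into a fresh register $Y$, work there, and swap it
back. By $(*)$ again, $\widetilde U_j$ applies $\widetilde D_q$ to $Y$ when
the address is $q$. If $X$ adds $Y$ to the answer register, then on clean
ancillas
\begin{equation}
\label{receq}
\widetilde Q_j=S_j\,\widetilde U_j^\dagger\,X\,\widetilde U_j\,S_j.
\end{equation}

Expand (\ref{receq}) recursively, using
$\widetilde Q_i^\dagger=\widetilde Q_i$. What remains consists of basic
gates, $A$-gates and cell swaps. Let $n_j$ be the sum of their widths, which
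also bounds the number of ancillas. There are constants $c$ and $d\ge2$ such
that
\[n_j\le cm^d+\sum_{2^i\le m/4}\frac m{2^i}\,n_i.\]
If $n_i\le2c\,2^{di}$ for all $i<j$, then the sum is at most
$4cm(m/4)^{d-1}\le cm^d$. So $n_j\le2cm^d$ by induction. Applying $(*)$ to
$D$ with $k=J$ and expanding each of its at most $s$ gates proves item~2.
\qed

A random oracle is a small part of our sampling oracle, so it is harmless as
well.

\begin{corollary}
\label{randcor}
For every oracle $A$ and every sequence of games, $A\oplus R$ is conservative
over $A$ for almost every uniformly random oracle $R$.
\end{corollary}

Proof. Let $E$ consist of one Hadamard gate on one qubit. For each string $u$
let $q_u=\code Eu10\cdots0$, padded to the least power of two for which
$D_{q_u}$ is $E$. The first bits of the values $B(q_u)$ are independent fair
coins. They form a uniformly random $R$ with $A\oplus R\in\P^W$, and $W$ is
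almost surely conservative. \qed

\subsection{Extensions}

The simulation in Theorem~\ref{sampthm} is much better than polynomial. To
decide whether $D$ accepts, the probabilistic machine reads only the first
bit of one sample, at an address of length $O(s\log s)$. The translation from
$W$-circuits to $B$-circuits works one gate at a time.

\begin{corollary}
\label{lincor}
Relative to the oracle $W$ of Theorem~\ref{sampthm}, a probabilistic machine
given a circuit of large size $s$ can match its acceptance probability to
within $2^{-s}$, in time $s\,(\log s)^{O(1)}$ and with a single query.
\end{corollary}

In this world even the quadratic speedup of Grover~\cite{Grover} disappears.

\section{The Polynomial-Time Hierarchy}

We now make the hierarchy infinite while keeping the collapses and the
security.

\begin{theorem}
\label{phthm}
For every oracle $A$ and every sequence of games there is a dequantized
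oracle $C$, conservative over $A$, relative to which the polynomial-time
hierarchy is infinite.
\end{theorem}

Choose for every string $x$ an independent uniform \emph{password}
$h(x)\in\{0,1\}^{11|x|}$. For any oracle $Z$ let $G_Z$ be the set of
concatenations
\[G_Z=\{\,x\,h(x)\,Z(x)\ :\ x\in\{0,1\}^*\}.\]
Let $L_h$ be the set of pairs $(x,i)$ such that bit $i$ of $h(x)$ is 1. For
each $x$ exactly one string of length $12|x|+1$ in $G_Z$ begins with $x$. A
machine can guess this string, so $Z$ and $L_h$ are in $\UP\cap\coUP$
relative to $G_Z$. Conversely $G_Z\in\P^{L_h\oplus Z}$.

\begin{theorem}
\label{hidethm}
Let $W$ be dequantized. For almost every $h$, the oracle $W\oplus G_Z$ is
dequantized for every $Z$.
\end{theorem}

Note that $Z$ may depend on $W$ and $h$. We also need the theorem of
H{\aa}stad, Rossman, Servedio and Tan~\cite{HRST}.

\begin{theorem}[HRST]
\label{hrstthm}
For any oracle $O$ and almost every uniformly random $Z$, the
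polynomial-time hierarchy relative to $O\oplus Z$ is infinite.
\end{theorem}

They state this with $O$ empty. Their proof is an average-case lower bound
for arbitrary bounded-depth circuits in the bits of $Z$. A fixed $O$ affects
only which circuit a machine gives rise to, so the same proof applies.

\medskip
Proof of Theorem~\ref{phthm}. Take $W$ from Theorem~\ref{sampthm}. Read $h$
and $Z$ from disjoint parts of a uniformly random oracle $R$, and let
$C=W\oplus G_Z$. By Theorem~\ref{hidethm}, $C$ is almost surely dequantized.
We have $C\in\P^{W\oplus R}$. So by Corollary~\ref{randcor}, $C$ is almost
surely conservative over $W$, and hence over $A$.

Let $O=W\oplus L_h$. Then $C\in\P^{O\oplus Z}$ and
$O\oplus Z\in\NP^C\cap\coNP^C$. It follows that $\NP^C=\NP^{O\oplus Z}$, and
so the two oracles give the same class $\Sigma^p_k$ for every $k\ge1$. Since
$Z$ is independent of $O$, Theorem~\ref{hrstthm} shows that these classes are
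almost surely distinct. \qed

To prove Theorem~\ref{hidethm} we replace $G_Z$ by a small subset. An
\emph{$s$-process} is a quantum computation that makes at most $s$ queries,
each of length at most $s$, and is otherwise arbitrary. A \emph{guide} for it
assigns to each finite set $K$ a list $\Lambda(K)$ of at most $2s^{10}$
strings of length at most $s$. The list must contain every $u$ with
$w_K(u)\ge s^{-8}$.

Call $x$ \emph{short} if $|x|\le\log s$ and \emph{long} otherwise. The
\emph{patching procedure} starts with the set $K$ of strings $x\,h(x)\,Z(x)$
for short $x$. As long as $\Lambda(K)$ contains a member of $G_Z\setminus K$,
it adds the first such member to $K$.

\begin{lemma}
\label{patchlem}
For each $s$ fix at most $2^{2s^2}$ $s$-processes with guides, independently
of $h$. For almost every $h$ the following holds for all large $s$, all these
processes and all $Z$. The patching procedure stops after fewer than $s^2$
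additions, and replacing $G_Z$ by the final set $K$ changes the probability
of any outcome event by at most $1/s$.
\end{lemma}

Proof of Theorem~\ref{hidethm}. We may give circuits separate gates for $W$
and $G_Z$, at the cost of a constant factor in size. Each circuit $D$ of size
at most $s$ is an $s$-process if we regard its $W$-gates as fixed unitaries.
For finite $K$, let $D[K]$ be the $W$-circuit in which a lookup in $K$
replaces each $G_Z$-gate.

We compute a guide in deterministic polynomial time with oracle $W$ alone.
Fix one of the replaced gates. The probability that its address begins with a
given prefix is the acceptance probability of a $W$-circuit of polynomial
size. We can estimate it to within $s^{-9}/4$ because $W$ is dequantized.
Grow prefixes one bit at a time, keeping those whose estimate is at least
$3s^{-9}/4$. Each kept prefix has probability at least $s^{-9}/2$, so at most
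$2s^9$ of each length survive. Every address of probability at least $s^{-9}$
survives. A string of query weight at least $s^{-8}$ has probability at least
$s^{-9}$ at some gate. So the surviving addresses from all gates form a valid
list $\Lambda(K)$.

Apply Lemma~\ref{patchlem} to these processes and guides. Given $D$ and
$1^k$, take $s$ large and at least $2k$ and the size of $D$. A deterministic
machine with oracle $W\oplus G_Z$ finds the initial $K$ by querying all
strings of length at most $12\log s+1$. It then completes the patching
procedure in polynomial time. The outputs of $D$ and $D[K]$ are within total
variation distance $1/s$. Running the two machines for $W$ on $D[K]$ with
accuracy $1/2k$ meets Definition~\ref{deqdef}. \qed

Proof of Lemma~\ref{patchlem}. We rule out two bad events, neither of which
depends on $Z$.

The first is that some process and some $Z$ lead to $s^2$ additions.
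Condition on the passwords of the short strings. There are fewer than $2s$
short strings, so there are at most $2^{2s}$ possible initial sets. The first
$s^2$ additions are determined by the process, the initial set and the
position of each addition in its list. This gives at most
$2^{2s^2+2s}(2s^{10})^{s^2}$ candidate sequences, all defined without looking
at the passwords of long strings. A candidate can occur only if it names the
correct passwords of $s^2$ distinct long strings, which has probability at
most $s^{-11s^2}$. So the first bad event has probability at most
$2^{3s^2+2s}s^{-s^2}$.

For the second, fix a process and a set $K$ of at most $2s^2$ strings of
length at most $s$. For long $x$, let $\xi_x$ be the sum of those of the two
numbers $w_K(x\,h(x)\,0)$ and $w_K(x\,h(x)\,1)$ that are less than $s^{-8}$.
The $\xi_x$ are independent and lie in $[0,2s^{-8}]$. Each long password
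takes any given value with probability at most $s^{-11}$, so
$\E\sum_x\xi_x\le s^{-10}$. Since $e^y\le1+2y$ on $[0,1]$,
\[\E\exp\Big(\frac{s^8}2\sum_x\xi_x\Big)\le\exp(s^8\cdot s^{-10})\le e,
\qquad\mbox{so}\qquad
\Pr\Big[\sum_x\xi_x\ge s^{-4}\Big]\le e^{1-s^4/2}.\]
The second bad event is that $\sum_x\xi_x\ge s^{-4}$ for some process and
some such $K$. For large $s$ there are at most $2^{3s^3}$ sets $K$, so its
probability is at most $2^{2s^2+3s^3}e^{1-s^4/2}$.

Both bounds are summable. Take $s$ so large that neither event occurs, and
take any $Z$. The procedure stops with a set $K\subseteq G_Z$ of at most
$2s^2$ strings of length at most $s$. Every member of $G_Z\setminus K$ comes
from a long $x$. It is absent from $\Lambda(K)$, so its weight is less than
$s^{-8}$. The total weight of $G_Z\setminus K$ is therefore at most
$\sum_x\xi_x<s^{-4}$. By Theorem~\ref{bbbvthm}, probabilities change by at
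most $2s^{-3/2}\le1/s$. \qed

\subsection{Extensions}

The proof of Theorem~\ref{phthm} needed a random $Z$ to apply
Corollary~\ref{randcor}. Against nonuniform quantum circuits without quantum
advice, security survives whatever we hide.

\begin{theorem}
\label{anythm}
For every oracle $A$ and every sequence of games there are an oracle $W$ with
$A\in\P^W$, passwords $h$ and a polynomial $p$ such that the following holds
for every $Z$. The oracle $C=W\oplus G_Z$ is dequantized,
$Z\in\UP^C\cap\coUP^C$, and for all large $s$ and all $i\le2^s$,
\[\cval^C(\Gamma_i,s)\le(1+1/s)\,\val^A(\Gamma_i,p(s))+1/s.\]
\end{theorem}

Proof. Take $W$ from Theorem~\ref{sampthm}, and again use separate gates for
$W$ and $G_Z$. An adversary $D$ of size at most $s$ that starts in
$\ket{0\cdots0}$, together with the challenger of $\Gamma_i$ for some
$i\le2^s$, is an $s$-process. There are at most $2^{s^2+s}$ of these. For a
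guide, list the at most $s^9$ strings of weight at least $s^{-8}$. Choose $h$
to satisfy both Theorem~\ref{hidethm} and Lemma~\ref{patchlem} for these
processes. Then $D$ wins with probability at most $1/s$ more than some
$D[K]$, which is an adversary of polynomial size with oracle $W$ alone. Now
use the conservativeness of $W$. \qed

\section{Trapdoor Permutations}

We can now state our strengthening of the Fortnow--Rogers theorems.

\begin{theorem}
\label{mainthm}
There is an oracle relative to which all of the following hold.
\begin{enumerate}
\item $\PromP=\PromBQP$ and $\SampBPP=\SampBQP$. In particular
  $\P=\BPP=\BQP$.
\item The polynomial-time hierarchy is infinite.
\item There are trapdoor permutations and one-way permutations that are
  exponentially secure against quantum circuits with quantum advice. In
  particular $\P\neq\UP\cap\coUP$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{phthm} we only need a world with the cryptography.

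\begin{lemma}
\label{tdplem}
There is an oracle $A$ relative to which an exponentially secure trapdoor
permutation family exists, with $g$ a permutation.
\end{lemma}

The oracle is the usual one (see Hosoyamada and Yamakawa~\cite{HY}). We
include a proof because we need security against quantum advice. It rests on
the following weak form of a bound of Hhan, Xagawa and Yamakawa~\cite{HXY}.
For the tight tradeoff see Akshima, Besselman, Chung, Guo and
Yang~\cite{ABCGY}.

\begin{theorem}[HXY]
\label{hxythm}
There are constants $a,\epsilon>0$ such that the following holds for large
$n$. Suppose an otherwise unbounded algorithm makes at most $T\ge1$ quantum
queries to a permutation $\pi$ of $\{0,1\}^n$ and has $S\ge1$ qubits of
advice that depend on $\pi$. For uniformly random $\pi$ and $y$, it finds
$\pi^{-1}(y)$ from $y$ with probability at most $(nST)^a2^{-\epsilon n}$.
\end{theorem}

Proof of Theorem~\ref{mainthm}. Apply Theorem~\ref{phthm} to the oracle $A$
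of Lemma~\ref{tdplem} and its inversion games $\Gamma_n$. The resulting
oracle $C$ satisfies items~1 and~2. Let $\delta$ be the security constant for
$A$ and let $p$ be the polynomial of Definition~\ref{consdef}. Choose
$0<\delta'<\delta$ so that $p(2^{\delta'n})\le2^{\delta n}$ for large $n$.
Then for large $n$,
\[\val^C(\Gamma_n,2^{\delta'n})\le2\cdot2^{-\delta n}\le2^{-\delta'n}.\]
Inverting $g$ reveals the trapdoor, so $g$ is an exponentially secure one-way
permutation. The bits of $g^{-1}$ form a set in $\UP^C\cap\coUP^C$ that is
not in $\P^C$. \qed

Proof of Lemma~\ref{tdplem}. For each $n$ choose $g$ and all the $f_e$ as
independent uniform permutations of $\{0,1\}^n$. Let $A$ answer three kinds
of queries, for the bits of $g(d)$, of $f_e(x)$ and of $f_{g(d)}^{-1}(y)$.

Fix $n$ and $s$, and condition on the permutations of all other lengths. For
each outcome of $A$ pick an adversary and an advice state that achieve
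$\val^A(\Gamma_n,s)$. One universal algorithm can run this adversary, given
its code and its state as $O(s\log s)$ qubits of advice. Let $\eta$ be the
bound of Theorem~\ref{hxythm} for this much advice and $O(s)$ queries. In the
game, $e$ and $y$ are independent and uniform, and the adversary receives
nothing else from the challenger.

Let $A_e$ be $A$ with the answer 0 to all queries of the third kind that have
$d=g^{-1}(e)$. Let $\mu$ be the total weight on these queries in the run with
oracle $A$, averaged over $A$ and the challenge $(e,y)$.

First fix all the $f_e$ and regard $g$ as the unknown permutation. A query to
$A$ can be answered with two queries to $g$. Given $e$, choose $y$ at random,
run the adversary, and measure the trapdoor field of a random one of its
queries. This finds $g^{-1}(e)$ with probability at least $\mu/s$. Hence
$\mu\le s\eta$.

Next fix $e$, $g$ and all $f_{e'}$ with $e'\ne e$, and regard $f_e$ as the
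unknown permutation. A query to $A_e$ can be answered with two forward
queries to $f_e$. So with oracle $A_e$ the adversary wins with probability at
most $\eta$ on average.

Theorem~\ref{bbbvthm} and the concavity of the square root now give
\[\E\,\val^A(\Gamma_n,s)\le\eta+2\sqrt{s\mu}\le\eta+2s\sqrt\eta.\]
Take $s=2^{\delta n}$ with $\delta=\epsilon/(3a+8)$. For large $n$ we have
$\eta\le s^{3a}2^{-\epsilon n}=2^{-8\delta n}$, so the expectation is at most
$2^{-2\delta n}$. By Markov's inequality the value exceeds $2^{-\delta n}$
with probability at most $2^{-\delta n}$, which is summable. \qed

We can also make $\UP\cap\coUP$ as large as $\PSPACE$.

\begin{corollary}
There is an oracle relative to which $\PromP=\PromBQP$, $\SampBPP=\SampBQP$
and $\UP\cap\coUP=\PSPACE$, and there are trapdoor permutations that are
exponentially secure against nonuniform quantum circuits (that is, with
$\cval$ in place of $\val$).
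\end{corollary}

Proof. Apply Theorem~\ref{anythm} to the oracle of Lemma~\ref{tdplem}, and
let $Z$ be many-one complete for $\PSPACE^{W\oplus L_h}$. Then $C$ lies in
that class, and so does all of $\PSPACE^C$. Hence every set in $\PSPACE^C$
reduces to $Z\in\UP^C\cap\coUP^C$. With $\delta'$ chosen as before, $\cval^C$
at size $2^{\delta'n}$ is at most $2\cdot2^{-\delta n}+2^{-\delta'n}$. This
is exponential security with constant $\delta'/2$. \qed

\section{Conclusions}

No relativizing argument can derive a quantum advantage for decision,
verifiable search or approximate sampling from the post-quantum security of a
scheme, even with the added assumption of an infinite hierarchy. Our theorems
apply to any starting oracle, including the empty one. For example, if
learning with errors is hard for quantum circuits with quantum advice, then
it stays hard in a world where $\SampBPP=\SampBQP$.

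We do not expect the collapse to reach interactive tasks, since Morimae and
Yamakawa~\cite{MY} build interactive proofs of quantumness from full-domain
trapdoor permutations. We leave two questions open. Does
Theorem~\ref{anythm} hold against quantum advice? And can the quasi-linear
simulation of Corollary~\ref{lincor} be combined with an infinite hierarchy?

\end{document}
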